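# Localization in the Anderson-Hubbard model in two and three dimensions beyond the atomic-limit approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the repulsive Anderson-Hubbard model at strong disorder, $\lambda=\Delta/t\gg1$, without replacing it by a single-particle model. For any dimension, repulsion $U$ and chemical potential, we prove that the one-particle Green's function decays exponentially, at a rate of at least about $\ln\lambda$, out to distances exponentially large in a power of $\lambda$. Beyond that range it is doubly exponentially small. The bound is uniform in the sample size and assumes nothing about the local moments. We also obtain the exact leading behavior of the charge fluctuations, which is nonmonotonic in $U$. At half filling the repulsion enhances them by a factor of 3, where the atomic-limit approximation gives 9/4. The difference comes from resonant singlet pairs.

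## I. Introduction

How repulsion changes Anderson localization is a long-standing question, and the Anderson-Hubbard model is its simplest setting. Simulations in two dimensions found that moderate repulsion weakens localization, and some reported a metal [1]. Henseler, Kroha and Shapiro [2] replaced the model by an Anderson model with the level distribution of the atomic limit, and treated that model by the self-consistent theory of localization. They obtained a finite localization length in $d=2$ that is nonmonotonic in $U$. In $d=3$ they found a gapless insulator next to the Mott phase. Neither step is controlled, and the first excludes a two-dimensional metal by construction.

Later work supports parts of this picture. It includes variational Monte Carlo calculations [3], forward-scattering expansions for spinless chains [4], and ensembles of two-site systems [5]. The last of these identified resonances between singlets and doubly occupied sites as the source of the zero-bias anomaly.

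Rigorous localization results cover other situations: noninteracting electrons, now at every disorder in $d=2$ [6], a fixed number of particles [7], Hartree-Fock theory at positive temperature [8], and chains [9]. A charge gap gives exponential decay even if the spin excitations are gapless [10]. We know of no localization bound for the repulsive model at nonzero density in $d\ge2$ without a charge gap. One difficulty is that the singly occupied sites form a spin system with an unknown ground state, which can correlate distant resonances.

Here we prove two results for the full model. Theorem 1 establishes localization over an exponentially large range of distances. Theorem 2 establishes the nonmonotonic dependence on $U$ for a short-distance measure of localization and corrects its magnitude. Both concern strong disorder. Theorem 1 does not give decay to zero at infinite distance.

The tools have well-known origins: local Schrieffer-Wolff transformations [11], trial states made by resetting sites [12], Wegner-type and concavity arguments [13], and imaginary gauge transformations [14]. We combine them so that no information about the spins is needed.

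## II. Atomic Limit and Local Corrections

On a finite set $\Lambda\subset\mathbb Z^d$, with $\ell^1$ distance $|x-y|$, let

$$H=\sum_x\big[(\varepsilon_x-\mu)n_x+Un_{x\uparrow}n_{x\downarrow}\big]+T,\qquad T=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}).\tag{1}$$

Here $t>0$, $U\ge0$, and the $\varepsilon_x$ are independent and uniform on $[-\Delta/2,\Delta/2]$. Let $\Omega$ be any normalized ground state in Fock space, with energy $E_0$. A bar denotes the disorder average. Constants $C$ never depend on $\Lambda,U,\mu,t$ or $\Delta$.

Let $h_x$ be the bracket in Eq. (1) minus its minimum, and let $q_x\in\{0,1,2\}$ be the minimizing occupation. Let $P_x$ project on $n_x=q_x$, and put $D_x=1-P_x$ and $P_X=\prod_{x\in X}P_x$. Then

$$h_x\ge\delta_xD_x,\qquad \delta_x=\min(|\varepsilon_x-\mu|,|\varepsilon_x+U-\mu|),\qquad {\rm Prob}(\delta_x\le s)\le4s/\Delta.\tag{2}$$

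Let $X$ be a site or a bond, and let $h_X$ be its Hamiltonian in isolation, including the hopping on the bond. A *transition* on $X$ is a matrix unit between eigenstates of $h_X$ of definite particle number.

**Lemma 1.** If a transition $L$ lowers $h_X$ by $\gamma>0$, then $\|L\Omega\|\le Ct/\gamma$. If all sites adjacent to $X$ have $\delta_y\ge g$, then also

$$\|L\Omega\|\le C\frac tg\Big(1+\frac t\gamma\Big).\tag{3}$$

*Proof.* Let $W$ be the hopping on the bonds leaving $X$. Then $(H-E_0+\gamma)L\Omega=[W,L]\Omega$. Since $H\ge E_0$, the first bound follows.

Expand $[W,L]/t$ into a bounded number of products $O_1O_2$ with bounded coefficients. Here $O_1$ is a transition that changes the charge of a neighbor $y$, and $O_2$ is a transition on $X$. Their energy transfers satisfy $|\omega_1|\ge g$. With $\omega=\omega_1+\omega_2$,

$$\|(H-E_0-\omega)O_1O_2\Omega\|\le Ct.$$

Put $\mathcal G=(H-E_0+\gamma)^{-1}$, so that $\|\mathcal G\|\le1/\gamma$.

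If $\omega\ge g/2$, the identity $(\omega+\gamma)\mathcal G=1-\mathcal G(H-E_0-\omega)$ gives $\|\mathcal GO_1O_2\Omega\|\le C(1+t/\gamma)/g$.

Otherwise one of the two factors lowers the energy by at least $g/2$. The factors commute up to a sign, so the first bound gives $\|\mathcal GO_1O_2\Omega\|\le Ct/(g\gamma)$. ∎

In particular,

$$\|D_x\Omega\|\le C\min(1,t/\delta_x).\tag{4}$$

## III. Theory of Charge Localization

Fix $0<\kappa<1$ and a large integer $r$, and define $g,\tau,\theta,R$ by

$$g=\frac{\Delta}{C_1r^d},\qquad \tau=te^\theta=\frac{\Delta}{C_0r^{3d+2}},\qquad R=e^{r/(6d)}.\tag{5}$$

We assume $\theta>0$. The constant $C_1$ is fixed in Lemma 2, and $C_0$ is then taken large. Thus $r^2\tau/g=C_1/(C_0r^{2d})$ is as small as required. Constants may depend on $d$ and $\kappa$. Fix a site $x_0$, and let $K$ be the set of sites of $\Lambda$ within distance $R$ of it.

### A. Resonant regions

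Call a site *soft* if $\delta_x<g$, and *hard* otherwise. The *halo* is the set of sites within distance $3r$ of a soft site. Its connected components are *blocks*. Let $\rho(x,y)$ be the least number, over paths from $x$ to $y$, of bonds having an end outside the halo. Put $r_1=7r^2/\kappa$.

**Lemma 2.** For each $x$, with probability at least $1-2e^{-r}$, we have $\rho(x,y)\ge(1-\kappa)|x-y|$ for all $y$ with $|x-y|\ge r_1$.

*Proof.* Follow a minimizing path. Whenever the current site is within $3r$ of a soft site, choose such a soft site, jump to the last point of the path within $3r$ of it, and continue from the next point. This produces distinct soft sites $z_1,\dots,z_k$. The chain $x,z_1,\dots,z_k,y$ has total length at most $\rho+7rk$.

If $\rho<(1-\kappa)|x-y|$, then $\kappa|x-y|<7rk$. Hence $k\ge r$, and the chain has length less than $7rk/\kappa$. The number of such sequences $z_1,\dots,z_k$ is at most

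$$e^k\Big(\sum_{u\in\mathbb Z^d}e^{-\kappa|u|/7r}\Big)^k\le(Cr^d)^k.$$

Each consists of soft sites with probability at most $(4g/\Delta)^k$. Choose $C_1$ so that the product is at most $e^{-k}$, and sum over $k\ge r$. ∎

If this property holds for all $x\in K$, every block meeting $K$ has at most $M=(2r_1+1)^d$ sites.

### B. Elimination of virtual charge fluctuations

A complex function $f$ on $\Lambda$ is *admissible* if ${\rm Re}f$ changes by at most $\theta$ along each bond. Write

$$N_f=\sum_xf(x)n_x,\qquad O_f=e^{N_f}Oe^{-N_f}.$$

For a number-conserving operator with connected support, let $\|O\|_\theta$ be the supremum of $\|O_f\|$ over admissible $f$. This norm is submultiplicative and invariant under adjoints. On functions of the $n_x$ it equals the operator norm.

A *series* is a sum $\Phi=\sum_{k\ge1}\sum_X\Phi^k_X$. The term $\Phi_X^k$ conserves particle number and is supported on a connected set $X$ with $|X|\le k+1$. We call $k$ its order and set

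$$[\Phi]_\alpha=\sum_ke^{\alpha k}\sup_x\sum_{X\ni x}\|\Phi_X^k\|_\theta .$$

For example, $T$ has order one and $[T]_4\le4de^4\tau$. A term is *regular* if $k\le r$ and all sites of $X$ are hard.

**Lemma 3.** There is a unitary $\mathcal U$ such that, up to a constant,

$$\tilde H=\mathcal UH\mathcal U^\dagger=\sum_xh_x+V,\qquad [V]_3\le C\tau.$$

All terms of $V$ are Hermitian, and each regular term $V_X^k$ commutes with $P_X$. For any single-site operator $O$ and admissible $f$,

$$\|\mathcal U_fO\,\mathcal U_f^{-1}-O\|\le Cr^2(\tau/g)\|O\|.\tag{6}$$

*Proof.* Only overlapping terms contribute to a commutator. Commuting series of orders $k$ and $l$ therefore multiplies the product of their norms by at most $2(k+l+2)\le4(k+l)$. In an $n$-fold commutator of total order $m$, each factor is at most $4m$. Since $m^n/n!\le r^ne^{m/r}$,

$$[{\rm ad}_S^n\Phi]_{\alpha-1/r}/n!\le(4r[S]_\alpha)^n[\Phi]_\alpha.\tag{7}$$

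Start from $V=T$ and $\alpha=4$, and perform steps $j=1,\dots,r$. At step $j$, sum over hard sets $X$ to define

$$V^{\rm od}=\sum_X(1-P_X)V_X^jP_X+{\rm h.c.},\qquad S=\sum_X\Big(\sum_{x\in X}h_x\Big)^{-1}(1-P_X)V_X^jP_X-{\rm h.c.}$$

The inverse is taken on the range of $1-P_X$, where its norm is at most $1/g$. Thus $[S]_\alpha\le2[V]_\alpha/g$ and $[S,\sum h_x]=-V^{\rm od}$. Conjugation by $e^S$ replaces $V$ by

$$V-V^{\rm od}+\sum_{n\ge1}\Big(\frac{{\rm ad}_S^nV}{n!}-\frac{{\rm ad}_S^nV^{\rm od}}{(n+1)!}\Big).$$

Lower orders are unchanged, and the regular terms of order $j$ now commute with $P_X$.

The diagonal and off-diagonal parts of a term are $(O\pm sOs)/2$ with $s=2P_X-1$, so neither has larger norm than the term. By Eq. (7), a step that lowers $\alpha$ by $1/r$ multiplies the norm of $V$ by at most $1+Cr[V]_\alpha/g$. Since $r^2\tau/g$ is small, the norm at most doubles in $r$ steps. Let $\mathcal U$ be the product of the $e^S$.

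For Eq. (6), regard $O$ as a single term of order one, and apply Eq. (7) with $S_f$ and ordinary operator norms. This also applies to odd $O$, because $S$ is even. Each step changes $O$ by a relative amount at most $Cr\tau/g$. All resulting terms contain the site of $O$, so the series norm bounds the operator norm. ∎

### C. Energy cost of moving charge

Let $Z$ be the set of sites within distance $r$ of $K$ and at distance at least $2r$ from every soft site. Call $f$ *adapted* if it is admissible, constant on each block, and zero outside $K$. Put $\eta=C_2\tau R^de^{-r}$, with a sufficiently large constant $C_2$, and write ${\rm Re}\,O=(O+O^\dagger)/2$.

**Lemma 4.** For every adapted $f$, the following operator inequalities hold:

$$\frac g2\sum_{x\in Z}D_x\le\tilde H-E_0+\eta,\tag{8}$$

$$\pm{\rm Re}(\tilde H_f-\tilde H)\le\tfrac12(\tilde H-E_0)+\eta.\tag{9}$$

*Proof.* Choose a state $|0_x\rangle$ of charge $q_x$. Let $L_a=|0_x\rangle\langle a|$, where $a$ runs over the occupation states of $x$ with charge different from $q_x$. The map

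$$\mathcal R_x(O)=P_xOP_x+\sum_aL_a^\dagger OL_a$$

resets site $x$. It is positive and unital. It annihilates $h_x$, and it fixes even operators supported away from $x$.

Put $w_x=e^{-{\rm dist}(x,Z)}$ on hard sites and $w_x=0$ on soft sites. Let $\mathcal E=\prod_x[(1-w_x){\rm id}+w_x\mathcal R_x]$. Since $\mathcal E(\tilde H)\ge E_0$,

$$\tilde H-E_0\ge\sum_xw_xh_x+\sum_{k,X}W_X^k,\qquad W_X^k=V_X^k-\mathcal E(V_X^k),$$

with $\|W_X^k\|\le2\|V_X^k\|\sum_{x\in X}w_x$.

Consider a regular term. If $O$ commutes with $P_X$ and $x\in X$, then $\mathcal R_x(O)P_X=OP_X=P_X\mathcal R_x(O)$. By iteration, $W_X^kP_X=0$. Also $w_x\le e^kw_y$ for $x,y\in X$. Therefore

$$W_X^k\ge-2(k+1)e^k\|V_X^k\|\sum_{y\in X}w_yD_y .$$

The regular terms together contribute at least $-C\tau\sum_yw_yD_y$. This is absorbed by half of $\sum w_xh_x\ge g\sum w_xD_x$.

A nonregular term containing $x$ has $k\ge\min(r,s_x)$, where $s_x$ is the distance from $x$ to the nearest soft site. For $u\in Z$ we have $|x-u|/2+3\min(r,s_x)\ge r$. The nonregular terms thus have total norm at most

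$$C\tau\sum_{u\in Z}\sum_xe^{-|x-u|-3\min(r,s_x)}\le C\tau|Z|e^{-r}\le\eta.$$

This proves Eq. (8).

A term contributes to $\tilde H_f-\tilde H$ only if $f$ is nonconstant on $X$. Then $X$ meets $K$ and contains a site outside the halo. The terms with $k>r$ have total norm at most $C\tau|K|e^{-3r}\le\eta/2$.

If $k\le r$, then $X\subset Z$ and the term is regular. Its part $P_XV_X^kP_X$ commutes with $N_f$. Its contribution to the left side of Eq. (9) is therefore at most $2\|V_X^k\|_\theta\sum_{y\in X}D_y$. These contributions sum to at most $C\tau\sum_{y\in Z}D_y$. Equation (8) and the smallness of $\tau/g$ give Eq. (9). ∎

### D. Rigidity of the block charges

The next estimate involves the entire interacting system. It needs no independence between different regions.

**Lemma 5.** Fix $x$ and $\gamma,\zeta>0$. With probability at least $1-16\gamma/(\zeta^2\Delta)$, any two normalized states with $\langle H\rangle\le E_0+\gamma$ have values of $\langle n_x\rangle$ that differ by at most $\zeta$.

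*Proof.* Fix the other site energies. The ground-state energy $E(\varepsilon)$ of Eq. (1), as a function of $\varepsilon=\varepsilon_x$, is concave with slope in $[0,2]$. Each state in question gives

$$E(\varepsilon\pm s)\le E(\varepsilon)+\gamma\pm s\langle n_x\rangle\qquad(s>0).$$

The values of $\langle n_x\rangle$ therefore lie in an interval of length

$$\frac{2E(\varepsilon)-E(\varepsilon+s)-E(\varepsilon-s)}s+\frac{2\gamma}s .$$

The first term is nonnegative, and its integral over $\varepsilon\in\mathbb R$ is at most $2s$. Take $s=4\gamma/\zeta$ and apply Markov's inequality. ∎

Choose $\gamma=16|K|\eta$ and $\zeta=1/(2M)$. Call a sample *good* if the conclusions of Lemmas 2 and 5 hold at every $x\in K$. Since $|K|\le Ce^{r/6}$, the failure probability for large $r$ is at most

$$|K|\big(2e^{-r}+64M^2\gamma/\Delta\big)\le Cr^{4d}e^{-r/2}\le e^{-r/3}.\tag{10}$$

**Lemma 6.** In a good sample, let $\tilde\Omega=\mathcal U\Omega$ and let $f$ be real and adapted. There is a real number $c$ such that $\|e^{\pm(N_f-c)}\tilde\Omega\|^2\le2$.

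*Proof.* Let $B\subset K$ be a block, and let $\Pi_q$ project on its charge $N_B=q$. Average Eq. (9) over the adapted functions $i\varphi1_B$, $0\le\varphi\le2\pi$. This gives

$$\sum_q\Pi_q(\tilde H-E_0)\Pi_q\le\tfrac32(\tilde H-E_0)+\eta.$$

By Eqs. (5) and (6),

$$\|\mathcal UN_B\mathcal U^\dagger-N_B\|\le CMr^2\tau/g\le1/8.\tag{11}$$

Suppose two different sectors $q$ each contained a state with $\langle\tilde H\rangle\le E_0+\gamma$. Applying $\mathcal U^\dagger$ would give two low-energy states of $H$ whose values of $\langle N_B\rangle$ differ by at least $3/4>M\zeta$. This is impossible in a good sample. Hence there is a $q_B$ such that

$$\gamma(1-\Pi_{q_B})\le\tfrac32(\tilde H-E_0)+\eta.\tag{12}$$

Let $\Pi$ be the product of these $\Pi_{q_B}$ over all blocks contained in $K$, times the $P_x$ for all $x\in K$ outside the halo. On the range of $\Pi$, the operator $N_f$ equals a constant $c$.

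Put $\psi=e^{\pm(N_f-c)}\tilde\Omega$. Then $(\tilde H_{\pm f}-E_0)\psi=0$, so Eq. (9) gives

$$\langle\psi|\tilde H-E_0|\psi\rangle\le2\eta\|\psi\|^2.$$

The tilted state is thus still a low-energy state. Equations (8) and (12) now give

$$\|(1-\Pi)\psi\|^2\le\Big(\frac{4|K|\eta}\gamma+\frac{6\eta}g\Big)\|\psi\|^2\le\tfrac12\|\psi\|^2.$$

Since $\Pi\psi=\Pi\tilde\Omega$, we obtain $\|\psi\|^2\le2$. ∎

## IV. Results and Discussion

### A. Decay of the Green's function

Define the particle and hole propagators in imaginary time,

$$G^+_{xy}(\beta)=\langle\Omega|c_{x\sigma}e^{-\beta(H-E_0)}c^\dagger_{y\sigma'}|\Omega\rangle,\qquad G^-_{xy}(\beta)=\langle\Omega|c^\dagger_{x\sigma}e^{-\beta(H-E_0)}c_{y\sigma'}|\Omega\rangle .$$

At $\beta=0$ they give the one-particle density matrix. Large $\beta$ selects excitations near the Fermi level.

**Theorem 1.** Fix $d\ge1$ and $0<\kappa<1$. There are constants $C_0$ and $r_0$ with the following property. Let $r\ge r_0$ be an integer such that

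$$\theta=\ln\frac{\Delta}{C_0r^{3d+2}\,t}>0 .$$

For any $U\ge0$, $\mu$, $\Lambda$ and $x\in\Lambda$, with probability at least $1-e^{-r/3}$, every ground state satisfies

$$|G^\pm_{xy}(\beta)|\le8\exp\big[-(1-\kappa)\,\theta\,\min(|x-y|,\,e^{r/(6d)})\big].\tag{13}$$

The bound holds simultaneously for all $y$ with $|x-y|\ge7r^2/\kappa$, all spin indices, and all $0\le\beta\le e^{r/2}/\Delta$.

*Proof.* Take $x_0=x$ and a good sample. The function

$$f(y)=\theta\max\{0,(1-\kappa)R-\rho(x,y)\}$$

is adapted, by Lemma 2. For the stated $y$ it satisfies $f(x)-f(y)\ge(1-\kappa)\theta\min(|x-y|,R)$.

Insert $\mathcal U$ and $e^{N_f}$, and use $(c_x)_f=e^{-f(x)}c_x$ and $(c_y^\dagger)_f=e^{f(y)}c^\dagger_y$. This gives

$$G^+_{xy}=e^{f(y)-f(x)}\big\langle e^{-(N_f-c)}\tilde\Omega\big|\,\mathcal U_fc_x\mathcal U_f^{-1}\;e^{-\beta(\tilde H_f-E_0)}\;\mathcal U_fc_y^\dagger\mathcal U_f^{-1}\,\big|e^{N_f-c}\tilde\Omega\big\rangle .$$

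Each vector has norm at most $\sqrt2$, by Lemma 6. Each transformed fermion operator has norm at most $9/8$, by Eq. (6).

Equation (9) implies ${\rm Re}\,\tilde H_f\ge E_0-\eta$, so the middle factor has norm at most $e^{\beta\eta}$. This is at most $e$, because $\eta\le\Delta e^{-r/2}$. The product of these constants is less than 8. For $G^-$, replace $f$ by $-f$. ∎

Two choices of $r$ show the content of the theorem.

1. *Fixed disorder, arbitrary sample size.* Take $r=\lfloor\lambda^\nu\rfloor$ with $\nu=\kappa/(3d+3)$. For large $\lambda$ the decay rate is
$$\xi^{-1}\ge(1-2\kappa)\ln(\Delta/t)\qquad\text{for every }U.$$
It holds from distances of order $\lambda^{2\nu}$ up to $\exp(r/6d)$. Since $\kappa$ is arbitrary, this matches the leading rate of the noninteracting locator expansion. At larger distances $G^\pm$ is doubly exponentially small in $\lambda^\nu$.

2. *A box of side $L$.* Take $r$ to be a large multiple of $\ln L$. If $\Delta/t\ge C(\ln L)^{3d+2}$, then with probability at least $1-1/L$ the decay is exponential for all pairs of sites more than $C\ln^2L$ apart.

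### B. Nonmonotonic dependence on the repulsion

The rate above does not resolve the dependence on $U$. For that purpose we use the quantum variance of the charge $N_A$ in a region $A$. At $U=0$ it equals $2\sum_{x\in A,y\notin A}|p_{xy}|^2$, where $p$ is the Fermi projector. It thus measures how far the occupied orbitals spread across the boundary. Charge fluctuations also underlie the many-body localization length of Ref. [15]. This root-mean-square measure is distinct from the asymptotic decay length.

For a bond $(u,z)$ in the atomic ground state, let $a$ be the energy needed to remove an electron from $u$. Let $b$ be the energy needed to add one at $z$. Set $m=0$ if the hop is blocked, that is, if $q_u=0$ or $q_z=2$. Otherwise set $m=2$ if $q_u+q_z=2$, and $m=1$ if not. Let $|\partial A|$ be the number of bonds leaving $A$.

**Theorem 2.** Let $A$ be a fixed finite set whose neighborhood $Y=\{y:{\rm dist}(y,A)\le2\}$ lies in $\Lambda$, and let $\lambda\ge2$. Uniformly in $\Lambda$, $U\ge0$, $\mu$ and the choice of ground state,

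$$\overline{{\rm Var}\,N_A}=|\partial A|\,\ell^2+O\big(\lambda^{-2}\sqrt{\ln\lambda}\big),\qquad \ell^2=2\,\overline{\frac{m\,t^2}{(t+a+b)^2}}.\tag{14}$$

At half filling, $\mu=U/2$, we have $\ell^2=4\lambda^{-2}[\mathcal L+O(1)]$. With $w=(\Delta-U)/2$,

$$\mathcal L=\begin{cases}\ln\big(1+\frac wt\big)+\ln\big(1+\frac{\min(U,w)}t\big)+\ln\big(1+\frac Ut\big),&U\le\Delta,\\[4pt]\ln\big(1+\frac{\Delta}{t+U-\Delta}\big),&U\ge\Delta.\end{cases}\tag{15}$$

*Proof.* Constants may now depend on $A$. Let $u,z$ be the two sites of $Y$ with the smallest $\delta$, and let $g_3$ be the third smallest value. Write ${\rm sd}$ for the standard deviation in $\Omega$, which is a seminorm. For a site or bond $X$, let $\gamma_X$ be the gap between the ground state of $h_X$ and the states with a different particle number.

*Step 1: reduction to two sites.* By Eq. (4), the sites of $A$ other than $u$ and $z$ change ${\rm sd}(N_A)$ by at most $Ct/g_3$.

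If $u$ and $z$ are not adjacent, apply Eq. (3) to each of them that lies in $A$. If they are adjacent and both lie in $A$, apply it to the bond. In either case the corresponding charge has standard deviation at most $C(t/g_3)(1+t/\gamma_X)$.

There remains a boundary bond $X=\{u,z\}$, say with $u\in A$. All its neighbors have $\delta\ge g_3$. Let $c$ and $v$ be the mean and variance of $n_u$ in the ground state of $h_X$. Almost surely that state is unique up to a spin rotation.

Split $\Omega=\Omega_0+\Omega'$, where $\Omega_0$ lies in the ground space of $h_X$ and $\Omega'$ is orthogonal to it. Then $\|(n_u-c)\Omega_0\|=\sqrt v\,\|\Omega_0\|$ and $\langle\Omega_0|n_u-c|\Omega_0\rangle=0$. It follows that

$$|{\rm sd}(n_u)-\sqrt v|\le\sqrt v\,\|\Omega'\|+4\|(n_u-c)\Omega'\|.\tag{16}$$

We next need the excitations of $h_X$ at fixed particle number. With one or three electrons, the gap is at least $2t$.

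With two electrons, measure energies from the triplet. The singlet matrix has diagonal $(0,E_-,E_+)$, where $E_\pm=U\pm|\varepsilon_u-\varepsilon_z|$. Its first state couples to the other two with amplitude $-\sqrt2t$. Its lowest eigenvalue $-J$ satisfies

$$J\ge\sqrt{E_-^2/4+2t^2}-E_-/2>0 .$$

By interlacing and $E_+\ge|E_-|$, the second eigenvalue is at least $E_-$ and at least $|E_-|/2-\sqrt{E_-^2/4+2t^2}$. Use the first bound for $E_-\ge-t$ and the second otherwise. The singlet gap is then at least $t$.

Only the triplet gap $J$ can be smaller. The first row of the eigenvalue equation shows that the two positive double-occupancy amplitudes sum to at most $J/t$. Hence $\sqrt v$ and $|c-1|$ are at most $\min(1,J/t)$. Since $n_u=1$ on triplets, Eq. (3) bounds their contribution to Eq. (16) by

$$C\min(1,J/t)\,(t/g_3)(1+t/J)\le Ct/g_3 .$$

Apply Eq. (3) to the other components of $\Omega'$ as well. Put $\sigma_0=\sqrt v$ if $\{u,z\}$ is a boundary bond of $A$, and $\sigma_0=0$ otherwise. In all cases,

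$$|{\rm sd}(N_A)-\sigma_0|\le C\frac t{g_3}+C\sum_X\min\Big(1,\frac{t^2}{g_3\gamma_X}\Big),\tag{17}$$

where $X$ runs over the sites or the bond used above.

*Step 2: the error has mean square $O(\lambda^{-2})$.* Equation (2) gives ${\rm Prob}(g_3\le s)\le C(s/\Delta)^3$. Hence $\overline{t^2/g_3^2}\le C\lambda^{-2}$.

For the second term, fix the labels $u,z$ and the other energies in $Y$, which fixes $g_3$. The set of $(\varepsilon_u,\varepsilon_z)$ with $\delta_u,\delta_z\le g_3$ and $\gamma_X\le s$ has area at most $Cg_3s$. For a single site this is immediate. For a bond, the difference $\varepsilon_u-\varepsilon_z$ lies within $2g_3$ of $0$ or $\pm U$. At fixed difference, the minima in the different particle-number sectors are linear in the mean energy, with distinct integer slopes.

The integral of $\min(1,t^4/g_3^2\gamma_X^2)$ over this region is therefore at most $Cg_3\cdot t^2/g_3$. The probability density is $\Delta^{-2}$, which proves the claim.

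*Step 3: the two-site average.* For a fixed boundary bond, put $\delta=\max(\delta_u,\delta_z)$. Then ${\rm Prob}(\delta\le s)\le C(s/\Delta)^2$. Equation (4), applied to the isolated bond, gives $v\le C\min(1,t^2/\delta^2)$.

Given $\varepsilon_u$ and $\varepsilon_z$, another site of $Y$ has a gap below $\delta$ with probability at most $C\delta/\Delta$. Hence

$$\overline{\sigma_0^2}=|\partial A|\,\bar v+O(\lambda^{-2}).$$

The region $\min(\delta_u,\delta_z)\le Ct$ contributes $O(\lambda^{-2})$ to both $\bar v$ and $\ell^2$. Outside it, perturbation theory for the isolated bond gives

$$v=\sum_{u\to z,\;z\to u}\frac{m\,t^2}{(t+a+b)^2}+O(t^3/\delta^3).$$

The factor $m=2$ is the squared matrix element $\sqrt2$ between a singlet and a doubly occupied site. The remainder averages to $O(\lambda^{-2})$.

Thus $\overline{\sigma_0^2}=|\partial A|\ell^2+O(\lambda^{-2})=O(\lambda^{-2}\ln\lambda)$. Equation (17), Step 2 and the Cauchy-Schwarz inequality give Eq. (14).

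*Step 4: half filling.* For $U\le\Delta$, the energies $a$ and $b$ have density $1/\Delta$. They range over $(0,U)$ on singly occupied sites and over $(0,w)$ on the others. Define

$$I(p,q)=\int_0^p\!\!\int_0^q\frac{da\,db}{(t+a+b)^2}=\ln\frac{(t+p)(t+q)}{t(t+p+q)}=\ln\Big(1+\frac{\min(p,q)}t\Big)+O(1).$$

The occupations $(2,0)$, $(1,0)$, $(2,1)$ and $(1,1)$ together give

$$\ell^2=4\lambda^{-2}\,[I(w,w)+I(U,w)+I(U,U)].$$

For $U\ge\Delta$ only $(1,1)$ occurs, and the bracket becomes $I(\Delta,\Delta)$ with $t$ replaced by $t+U-\Delta$. ∎

### C. Two- and three-dimensional systems

The proof of Eq. (14) uses only that the site energies have density at most $C/\Delta$. It therefore also applies to the noninteracting effective model of Ref. [2], with level density $p_A$. There it gives $\ell^2\simeq4t^2p_A(\mu)^2\ln\lambda$. At half filling, $p_A(\mu)=3/(2\Delta)$ for $0<U<\Delta$, and $p_A(\mu)=1/(2\Delta)$ at $U=\Delta$. As $\lambda\to\infty$ at fixed $U/\Delta$, the ratio $\ell^2(U)/\ell^2(0)$ has the following limits.

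| | $U=0$ | $0<U<\Delta$ | $U=\Delta$ | $U>\Delta$ |
|---|---|---|---|---|
| Anderson-Hubbard model | 1 | 3 | 1 | 0 |
| Atomic-limit approximation | 1 | 9/4 | 1/4 | 0 |

The nonmonotonic behavior is thus a property of the interacting model in both $d=2$ and $d=3$. The approximation, however, misses its size even as $t\to0$.

Comparing $3=1+1+1$ with $9/4=1+1+\frac14$ locates the difference in pairs of singly occupied sites. Two random spins form a singlet with probability $1/4$. A nearly resonant pair in the true ground state forms a singlet with probability close to one, because its exchange dominates its coupling to the surroundings. This is the mechanism found in two-site ensembles [5]. Theorem 2 shows that it determines the leading term on the lattice, whatever state the remaining spins take.

In $d=2$, Theorem 1 rules out metallic decay of the Green's function at strong disorder on all scales up to $R$. It does so without the single-particle mapping used in Ref. [2].

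In $d=3$, the theorem holds uniformly as $U$ passes through the Mott threshold $U\approx\Delta$. It also covers the compressible side. Indeed, Eq. (4) gives $\overline{\langle n_x\rangle}=\overline{q_x}+O(t/\Delta)$, and $\overline{q_x}$ has slope $2/\Delta$ in $\mu$ for $|\mu-U/2|<w$. In this window the filling has no plateau wider than $Ct$. This establishes the strong-disorder part of the compressible insulator next to the Mott phase, on scales up to $R$.

## V. Conclusion

We have proved exponential decay of the Green's function in the ground state of the repulsive Anderson-Hubbard model at strong disorder. The result holds for every filling and repulsion, over an exponentially large range, and uniformly in the sample size. We have also found the exact leading dependence of the charge fluctuations on $U$, in which singlet formation raises the enhancement from 9/4 to 3.

Localization at strictly infinite distance remains open. Our proof needs a finite $R$ in two places. The error $\eta$ grows with the volume of $K$, and Eq. (11) fails for very large resonant blocks, whose charge could be masked by spin-dependent polarization at their boundaries. The constants are not optimized and do not reach the disorder strengths used in simulations. The weak-disorder enhancement in $d=2$ and the re-entrant metal in $d=3$ predicted in Ref. [2] lie outside the present method.
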